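\documentclass[pra,10pt]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}

\begin{document}

\title{\textbf{Persistence of tripartite entanglement - exact solution for a trapped ion coupled to an optical cavity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve, without truncating the Fock space, the non-dissipative decoherence of a trapped two-level ion that is driven by a resonant laser and coupled to a cavity mode on the red sideband. Earlier treatments of this system retain four basis states. We obtain all eigenstates from an explicit convergent series and show that, for equal numbers of phonons and photons, the square of the Hamiltonian is unitarily equivalent to a Whittaker-Hill operator. Exact expressions for the state operator, the population inversion and the GHZ state generation probability follow.

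The solution changes two conclusions drawn from the four state model for an ion and two modes starting in their ground states. First, the GHZ state generation probability is less than $13/14$ for all couplings and times. It is less than $9/10$ at the operating point where unit probability had been predicted. Second, there is no sudden death of entanglement. For every drive strength, every nonzero coupling to the environment, every temperature and every finite time $t>0$, the negativity of the ion is strictly positive and the state is genuinely tripartite entangled. In contrast, with an ohmic bath, every finite Fock cutoff makes the ion separable after a finite time.

\textbf{Keywords}: Trapped ions, Cavity QED, Non-dissipative decoherence, Whittaker-Hill equation, GHZ state, Negativity, Entanglement sudden death
\end{abstract}

\maketitle

\section{Introduction}

An ion trapped inside an optical cavity \cite{mund02} brings together three carriers of quantum information: an internal transition, a vibrational mode and a mode of the field. Sharma \cite{shar03} proposed to prepare these in a GHZ state in a single step, by applying a resonant laser while the cavity is tuned to the red sideband. Sharma and Sharma \cite{shar04} studied the scheme under Milburn's intrinsic decoherence \cite{milb91}. Sharma, Sharma and de Almeida \cite{shar05} coupled it to a bath of oscillators, using the adiabatic decoherence model of Mozyrsky and Privman \cite{priv98}. They calculated the state operator analytically and found numerically that, for strong coupling to the bath, the ion becomes separable from the two modes at a finite time. Such behaviour is known as sudden death of entanglement \cite{yu04}. These calculations use four basis states, and in ref. \cite{shar05} the other states are counted as part of the environment. However, no small parameter controls this truncation. At the proposed operating point the matrix element leading out of the four states is larger than any matrix element that is kept.

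The same Hamiltonian describes an ion vibrating in two dimensions. In that setting Gou, Steinbach and Knight \cite{gou96} identified its zero energy eigenstate as a pair coherent state. The single mode analogue, the resonantly driven Jaynes-Cummings model, was solved by Alsing, Guo and Carmichael \cite{alsi92}. We know of no corresponding solution of the two mode problem. As for entanglement, in finite dimensions sudden death is unavoidable when the asymptotic state lies in the interior of the separable set \cite{zycz98,terr07}. In infinite dimensions that set has no interior \cite{clif99}, but this fact does not decide whether a given trajectory enters it.

In this article we remove the truncation. We diagonalize the full Hamiltonian and write down the state operator in the presence of the bath. The solution is used to bound the GHZ state generation probability and to prove that genuine tripartite entanglement is present at all finite times $t>0$. Our series for the eigenstates is in the spirit of the characteristic functions of Jacobi matrices studied by \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{stam13}. Maps from spin Hamiltonians to Schr\"odinger operators are reviewed in ref. \cite{ulya92}. Testing the partial transpose \cite{pere96} on a small subspace at high photon number is an idea used for thermal fields in refs. \cite{bose01,sche03}.

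\section{Unitary evolution of isolated system}

Let $\hat a$ and $\hat b$ annihilate a phonon and a photon, and let $g,e$ label the internal states of the ion. In the Lamb-Dicke regime and the rotating wave approximation, the interaction picture Hamiltonian of refs. \cite{shar03,shar04,shar05} is $\hbar G\hat H$, where
\begin{equation}
\hat H=\lambda(\hat\sigma_++\hat\sigma_-)+\hat\sigma_+\hat a\hat b+\hat\sigma_-\hat a^\dagger\hat b^\dagger ,\qquad G=g\eta_c,\qquad \lambda=\Omega/G>0 . \label{H}
\end{equation}
Here $\Omega$ is the Rabi frequency, $g$ the ion-cavity coupling and $\eta_c$ the Lamb-Dicke parameter of the cavity field. The difference $q$ of phonon and photon numbers is conserved. Since the two modes enter symmetrically, we may take $q\ge0$. Writing $\ket{s,n}$ for $\ket{s,n+q,n}$ and $w_n=\sqrt{n(n+q)}$, we have
\begin{equation}
\hat H\ket{g,n}=\lambda\ket{e,n}+w_n\ket{e,n-1},\qquad
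\hat H\ket{e,n}=\lambda\ket{g,n}+w_{n+1}\ket{g,n+1}. \label{chain}
\end{equation}
Each sector is thus a chain $\ket{g,0},\ket{e,0},\ket{g,1},\ket{e,1},\dots$ with couplings $\lambda,w_1,\lambda,w_2,\dots$. For $q=0$, refs. \cite{shar03,shar04,shar05} keep the first four sites and choose $\lambda^2=15/4$. The first neglected coupling is then $w_2=2>\lambda$.

In each sector $\hat H$ is a bounded perturbation of a direct sum of blocks with eigenvalues $0,\pm w_1,\pm w_2,\dots$. It is therefore self-adjoint with discrete spectrum. By Eq. (\ref{chain}) an eigenvector is determined by its component along $\ket{g,0}$. Hence this component is nonzero and all eigenvalues are simple. The operator $\hat Z=\ket g\bra g-\ket e\bra e$ anticommutes with $\hat H$, so the spectrum is symmetric.

\subsection{Eigenstates without basis truncation}

Put $M=I_0(2\lambda)=\sum_{r\geq0}\lambda^{2r}/r!^2$. For $m>n\ge0$ define
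\begin{equation}
K_{nm}=\sum_{l=n+1}^{m}\frac{\lambda^{2(m-l)}}{(w_lw_{l+1}\cdots w_m)^2}\le\frac{M}{m^2}. \label{K}
\end{equation}
The inequality follows from $w_l\cdots w_{m-1}\ge(m-l)!$. We introduce the functions
\begin{align}
u_n(E)&=1+\sum_{r\ge1}(-E^2)^r\sum_{n<m_1<\dots<m_r}K_{nm_1}K_{m_1m_2}\cdots K_{m_{r-1}m_r}, \label{u}\\
v_n(E)&=E\sum_{m\ge n}\frac{\lambda^{2(m-n)}u_m(E)}{(w_n\cdots w_m)^2}\qquad(n\ge1). \label{v}
\end{align}
By Eq. (\ref{K}), the series (\ref{u}) is majorized by $\prod_{m>n}(1+M|E|^2/m^2)\le e^{\pi\sqrt M|E|}$. So $u_n$ and $v_n$ are entire, $u_n$ is even, and $u_n\to1$, $v_n\to0$ as $n\to\infty$. The series satisfies
\[
u_n=1-E^2\sum_{m>n}K_{nm}u_m=1-E\sum_{l>n}v_l .
\]
Together with Eq. (\ref{v}) this gives, for $n\ge1$,
\begin{equation}
u_{n-1}=u_n-Ev_n,\qquad w_n^2v_n=Eu_n+\lambda^2v_{n+1}. \label{rec}
\end{equation}

The vector
\begin{equation}
\ket{\chi(E)}=\sum_{n\ge0}\frac{(-\lambda)^n}{w_1\cdots w_n}\Big[u_n(E)\ket{g,n}-\lambda v_{n+1}(E)\ket{e,n}\Big] \label{chi}
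\end{equation}
is entire in $E$, never vanishes, and lies in the domain of $\hat H$. Substituting it in Eq. (\ref{chain}) and using Eq. (\ref{rec}), we get
\begin{equation}
(E-\hat H)\ket{\chi(E)}=\Delta(E)\ket{g,0},\qquad
\Delta(E)=Eu_0+\lambda^2v_1=E\sum_{m\ge0}\frac{\lambda^{2m}u_m(E)}{(w_1\cdots w_m)^2}. \label{Delta}
\end{equation}
Every zero of $\Delta$ is thus an eigenvalue. Conversely, $(E-\hat H)^{-1}\ket{g,0}=\ket{\chi(E)}/\Delta(E)$ has a simple pole at every eigenvalue, so every eigenvalue is a simple zero of $\Delta$.

We label the eigenvalues in increasing order, with $E_0=0$ and $E_{-k}=-E_k$. The normalized eigenvectors $\Phi_k$ are chosen with $\langle g,0|\Phi_k\rangle=\sqrt{p_k}>0$, so that $\Phi_{-k}=\hat Z\Phi_k$. Taking residues gives
\begin{equation}
\Delta(E_k)=0,\qquad \sqrt{p_k}\ket{\Phi_k}=\frac{\ket{\chi(E_k)}}{\Delta'(E_k)},\qquad p_k=\frac{u_0(E_k)}{\Delta'(E_k)}. \label{eig}
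\end{equation}
These equations diagonalize $\hat H$ in every sector. The vector $\Phi_0$ is the dark state of ref. \cite{gou96}.

\subsection{Energy spectrum and the Whittaker-Hill equation}

Consider now $q=0$, where $w_n=n$. From Eq. (\ref{chain}),
\begin{equation}
\begin{split}
(\hat H^2-\lambda^2)\ket{g,n}&=n^2\ket{g,n}+\lambda(n+1)\ket{g,n+1}+\lambda n\ket{g,n-1},\\
(\hat H^2-\lambda^2)\ket{e,n}&=(n+1)^2\ket{e,n}+\lambda(n+1)\ket{e,n+1}+\lambda n\ket{e,n-1}.
\end{split} \label{H2}
\end{equation}
On $2\pi$-periodic functions, take the Whittaker-Hill operator
\begin{equation}
\hat L=-\frac{d^2}{d\varphi^2}+V(\varphi),\qquad V=\lambda^2\sin^2\varphi+\lambda\cos\varphi , \label{L}
\end{equation}
and the orthonormal basis $F_n=(2\pi)^{-1/2}\exp(in\varphi+i\lambda\sin\varphi)$, $n\in\mathbb Z$. Differentiation gives
\[
(\hat L-\lambda^2)F_n=n^2F_n+\lambda(n+1)F_{n+1}+\lambda nF_{n-1}.
\]
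The unitary map
\[
\ket{g,n}\mapsto F_n,\qquad \ket{e,n}\mapsto(-1)^nF_{-n-1}
\]
therefore carries Eq. (\ref{H2}) into this relation. The finite combinations of the $F_n$ form a core for $\hat L$. It follows that \emph{$\hat H^2$ in the sector $q=0$ is unitarily equivalent to $\hat L$.} The periodic eigenvalues of $\hat L$ are $0,E_1^2,E_1^2,E_2^2,E_2^2,\dots$. Their known double degeneracy \cite{magn66,heme10} corresponds here to the symmetry $E\to-E$.

We need three consequences. First, $|V|\le\Lambda\equiv\lambda^2+\lambda$. Comparison with $-d^2/d\varphi^2$ by the min-max principle gives
\begin{equation}
|E_k^2-k^2|\le\Lambda,\qquad |E_k-k|\le\Lambda\qquad(k\in\mathbb Z). \label{weyl}
\end{equation}

Second, put $\tilde V=V-\lambda^2/2$, which has zero mean. Choose a periodic $Y_1$ with $2iY_1'=\tilde V$, and set $Y_2=(Y_1^2+iY_1')/2$. Then
\[
\left(\hat L-k^2-\tfrac12\lambda^2\right)e^{ik\varphi}\left(1+\frac{Y_1}{k}+\frac{Y_2}{k^2}\right)=\frac{e^{ik\varphi}}{k^2}\left(\tilde VY_2-Y_2''\right).
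\]
So $\hat L$ has an eigenvalue within $O(k^{-2})$ of $k^2+\lambda^2/2$. By Eq. (\ref{weyl}) this eigenvalue is $E_k^2$ for large $k$, and hence
\begin{equation}
E_k=k+\frac{\lambda^2}{4k}+O(k^{-3}). \label{asym}
\end{equation}

Third, $\Delta$ is odd and of exponential type, with $\Delta'(0)=M$. Hadamard's theorem gives $\Delta(E)=ME\prod_{l\ge1}(1-E^2/E_l^2)$. For $k\ge1$ we then have
\[
\Delta'(E_k)=-2M\prod_{l\ne k}\left(1-\frac{k^2}{l^2}\right)\prod_{l\ne k}\frac{l^2}{E_l^2}\prod_{l\ne k}\frac{E_l^2-E_k^2}{l^2-k^2},
\]
with $l\geq1$ in the products. The first product equals $(-1)^{k+1}/2$. The second has a positive limit, by Eq. (\ref{weyl}). The third tends to one, because its factors differ from one by at most $2\Lambda/|l^2-k^2|$ and $\sum_{l\ne k}|l^2-k^2|^{-1}=O(k^{-1}\ln k)$. Since all zeros are simple and $\Delta'$ is even,
\begin{equation}
0<\inf_k|\Delta'(E_k)|\le\sup_k|\Delta'(E_k)|<\infty . \label{Dprime}
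\end{equation}

\section{Decoherence of unitary evolution in the full space}

As in ref. \cite{shar05}, the system couples to the environment through its own Hamiltonian,
\begin{equation}
\hat H_{\rm tot}=\hbar G\hat H\Big[1+\sum_r\big(g_r^*\hat B_r+g_r\hat B_r^\dagger\big)\Big]+\sum_r\hbar\omega_r\hat B_r^\dagger\hat B_r .
\end{equation}
Initially the bath is thermal, with Boltzmann factors $e^{-\beta\omega_r}$, and uncorrelated with the system. The trace over the bath was evaluated in ref. \cite{priv98}. It involves only two system energies at a time, so it applies without any truncation. In the interaction picture the result is
\begin{align}
\hat\rho(t)&=\sum_{k,l}f_{kl}\bra{\Phi_k}\hat\rho(0)\ket{\Phi_l}\ket{\Phi_k}\bra{\Phi_l}, \label{rho}\\
f_{kl}&=\exp\left[-i\tau(E_k-E_l)-i\xi(E_k^2-E_l^2)-\gamma(E_k-E_l)^2\right]. \label{f}
\end{align}
Here $\tau=Gt$, $\gamma=G^2\Gamma(t)/4$, $\xi=G^2C(t)$, and
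\begin{equation}
\Gamma(t)=8\sum_r\frac{|g_r|^2}{\omega_r^2}\sin^2\frac{\omega_rt}{2}\coth\frac{\beta\omega_r}{2},\qquad
C(t)=\sum_r\frac{|g_r|^2}{\omega_r^2}\left(\sin\omega_rt-\omega_rt\right).
\end{equation}
For the ohmic density $\kappa\omega e^{-\omega/\omega_c}$ with $\kappa>0$, the inequality $\coth\ge1$ gives $\Gamma(t)\ge2\kappa\ln(1+\omega_c^2t^2)$. Thus $\gamma>0$ for $t>0$, and $\gamma\to\infty$ as $t\to\infty$. The first order Milburn equation used in ref. \cite{shar04} corresponds to $\xi=0$ and $\gamma\propto t$. We treat $\tau$, $\gamma$ and $\xi$ as independent parameters, so both models are covered.

Every product of an internal state $g$ or $e$ with two Fock states is a site of one chain. Eqs. (\ref{eig}) and (\ref{rho}) therefore give the exact state operator for all the initial states considered in ref. \cite{shar05}.

\subsection{Initial state $\hat\rho(0)=\ket{g,0,0}\bra{g,0,0}$}

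From here on we take this initial state, so that $q=0$ and $\ket{s,n}=\ket{s,n,n}$. The state operator is
\begin{equation}
\hat\rho=\sum_{k,l}f_{kl}\sqrt{p_kp_l}\ket{\Phi_k}\bra{\Phi_l}
=\sum_{k,l}f_{kl}\frac{\ket{\chi(E_k)}\bra{\chi(E_l)}}{\Delta'(E_k)\Delta'(E_l)}. \label{rho0}
\end{equation}
Using $\hat Z\Phi_k=\Phi_{-k}$ and $p_0=1/M$, the population inversion $I={\rm tr}(\hat Z\hat\rho)$ is
\begin{equation}
I=\frac{1}{I_0(2\lambda)}+2\sum_{k\ge1}p_k\,e^{-4\gamma E_k^2}\cos(2E_k\tau). \label{inv}
\end{equation}
As $\gamma\to\infty$ the state tends to $\hat\rho_\infty=\sum_kp_k\ket{\Phi_k}\bra{\Phi_k}$, which commutes with $\hat Z$. The inversion then tends to $1/I_0(2\lambda)$, and the normalized linear entropy of the ion tends to $1-I_0(2\lambda)^{-2}$. The four state model has no dark state and gives the limits $0$ and $1$ instead.

\section{Decoherence and GHZ state generation probability}

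Let $\Psi=(\ket{g,0,0}+e^{i\theta}\ket{e,1,1})/\sqrt2$. The target states of refs. \cite{shar03,shar05} have $\theta=\mp\pi/2$. Eq. (\ref{chain}) gives $\langle e,1|\Phi_k\rangle=\sqrt{p_k}\,Q(E_k)$, with $Q(E)=E(E^2-\lambda^2-1)/\lambda^2$. The exact generation probability is therefore
\begin{equation}
P_{GHZ}=\bra\Psi\hat\rho\ket\Psi=\frac12\sum_{k,l}f_{kl}\,p_kp_l\left[1+e^{-i\theta}Q(E_k)\right]\left[1+e^{i\theta}Q(E_l)\right]. \label{PGHZ}
\end{equation}
Since $|f_{kl}|\le1$,
\begin{equation}
P_{GHZ}\le\mathcal B^2,\qquad \mathcal B=\sum_k\sqrt{p_kp_k'},\qquad p_k'=|\langle\Phi_k|\Psi\rangle|^2 .
\end{equation}

To bound $\mathcal B$, let $O$ be a real polynomial in the energy. Denote its means under $p$ and $p'$ by $\mu$ and $\mu'=\mu+\delta$, and its standard deviations by $s$ and $s'$. The vector $(O-\mu)\sqrt p$ has norm $s$ and is orthogonal to the unit vector $\sqrt p$. Its scalar product with $\sqrt{p'}$ is thus at most $s\sqrt{1-\mathcal B^2}$ in modulus. The same holds with $p$ and $p'$ interchanged. The two scalar products differ by $\delta\mathcal B$, so $|\delta|\mathcal B\le(s+s')\sqrt{1-\mathcal B^2}$. This is Nishiyama's inequality \cite{nish20},
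\begin{equation}
\mathcal B^2\le\frac{(s+s')^2}{(s+s')^2+\delta^2}. \label{nish}
\end{equation}
If $O$ is even in the energy, it does not connect $g$ with $e$. Its moments in $\Psi$ are then the averages of its moments in $\ket{g,0}$ and $\ket{e,1}$, whatever the value of $\theta$.

We choose $O=\hat J^2$, with $\hat J=\hat H^2-\lambda^2$. From Eq. (\ref{H2}),
\begin{align*}
\hat J^2\ket{g,0}&=\lambda^2\ket{g,0}+\lambda\ket{g,1}+2\lambda^2\ket{g,2},\\
\hat J^2\ket{e,1}&=5\lambda\ket{e,0}+(5\lambda^2+16)\ket{e,1}+26\lambda\ket{e,2}+6\lambda^2\ket{e,3}.
\end{align*}
With $x=\lambda^2$ these give
\[
\delta=2x+8,\qquad s^2=4x^2+x,\qquad s'^2=24x^2+383x+64 .
\]
Using $(s+s')^2\le4s^2+\frac43s'^2$, we find
\[
13\delta^2-(s+s')^2\ge4\left[\left(x-\tfrac{37}{3}\right)^2+\tfrac{311}{9}\right]>0 .
\]
Eq. (\ref{nish}) now shows that, \emph{for all $\lambda$, $\theta$, $\tau$, $\xi$ and $\gamma\ge0$,}
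\begin{equation}
P_{GHZ}<\frac{13}{14}. \label{cap}
\end{equation}

The choice $O=\hat J$ gives $\delta=2$, $s^2=x$ and $s'^2=3x+4$. At the operating point $x=15/4$ we have $s<2$ and $s'<4$, so that
\begin{equation}
P_{GHZ}<\frac{9}{10}\qquad(\lambda^2=15/4). \label{cap2}
\end{equation}
This excludes the value $1$ predicted for the isolated system \cite{shar03,shar05}, as well as the values $0.99$ and $0.94$ obtained for weak intrinsic decoherence \cite{shar04}.

\section{Negativity and genuine tripartite entanglement}

We denote the internal state, the vibrational mode and the cavity mode by $A$, $B$ and $C$. The negativity $N^A$ \cite{vida02} is the sum of the moduli of the negative eigenvalues of $\hat\rho^{T_A}$. A state is biseparable if it lies in the closed convex hull of the pure states that factorize across at least one of the cuts $A|BC$, $B|AC$, $C|AB$. Otherwise it is genuinely tripartite entangled.

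In general, entanglement across all three cuts does not imply genuine tripartite entanglement. Here one cut suffices, because $\hat\rho$ is supported on the span $\mathcal S$ of the vectors $\ket{s,n,n}$. Suppose that $\hat\rho$ is biseparable, and project both modes on occupation numbers $\le n_0$. The projected operator is biseparable and finite dimensional. It is therefore a finite mixture of vectors, each of which factorizes across some cut and lies in $\mathcal S$. A vector $\sum_n\ket{\alpha_n}_A\ket{n,n}$ factorizes across $B|AC$ or $C|AB$ only if it has a single term, and in that case it also factorizes across $A|BC$. So the projected operator is separable across $A|BC$, and so is its limit $\hat\rho$. We conclude that \emph{$\hat\rho$ is genuinely tripartite entangled if and only if it is entangled across $A|BC$.} In particular, $N^A>0$ is sufficient \cite{pere96}.

\subsection{Sudden death in a truncated space}

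Restrict $\hat H$ to the sites with $n\le n_0$. The four state model has $n_0=1$. The restricted Hamiltonian has simple spectrum, anticommutes with $\hat Z$, and has $p_k>0$ for every eigenvector. As $\gamma\to\infty$ its state operator tends, uniformly in $\tau$ and $\xi$, to a positive definite operator $\hat\rho_\infty$ that commutes with $\hat Z$.

For small $\epsilon>0$, the operator $\hat\rho_\infty-\epsilon\hat 1$ is positive and block diagonal in $g,e$. It is hence separable across $A|BC$. In finite dimensions, all Hermitian operators close enough to $\epsilon\hat1$ are separable too \cite{zycz98}. Therefore \emph{for every finite cutoff the ion is separable once $\gamma$ exceeds a finite threshold.} With an ohmic bath this happens at a finite time. We now show that the full Hamiltonian behaves differently.

\subsection{Population of highly excited states}

Fix $\lambda,\tau,\gamma>0$ and a real $\xi$. Below, $c$ and the constants implied by $O(\cdot)$ may depend on these parameters. We first prove that
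\begin{equation}
\bra{e,n}\hat\rho\ket{e,n}=\left(\frac{\lambda^n}{n!}\right)^2O(n^{-5/2}). \label{pop}
\end{equation}
Define
\[
t_k=\frac{n!}{\lambda^n}\sqrt{p_k}\,|\langle e,n|\Phi_k\rangle|=\lambda\left|\frac{v_{n+1}(E_k)}{\Delta'(E_k)}\right| .
\]
By Eq. (\ref{weyl}), $\sup_k\sum_l|f_{kl}|<\infty$. Since $2t_kt_l\le t_k^2+t_l^2$, Eq. (\ref{rho0}) reduces the claim to $\sum_kt_k^2=O(n^{-5/2})$. We split this sum at $|E_k|=4n/3$.

For the low energies, put $R_m=|u_m|+\lambda|v_{m+1}|$, which tends to one as $m\to\infty$. Eq. (\ref{rec}) gives
\[
u_{m-1}=\left(1-\frac{E^2}{m^2}\right)u_m-\frac{\lambda^2E}{m^2}v_{m+1},\qquad v_m=\frac{Eu_m+\lambda^2v_{m+1}}{m^2},
\]
and hence
\begin{equation}
|v_m|\le\frac{|E|+\lambda}{m^2}R_m,\qquad R_{m-1}\le\frac{|m^2-E^2|+\lambda|E|+\lambda^2}{m^2}R_m . \label{R}
\end{equation}
For real $E$ with $|E|\le4m/3$ we have $|m^2-E^2|\le m^2-E^2/8$. Also $\lambda|E|\le10\lambda^2+E^2/40$. The last fraction in Eq. (\ref{R}) is then at most $\exp[(11\lambda^2-E^2/10)/m^2]$. Multiplying over $m\ge n+2$, we obtain for $|E|\le4n/3$
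\[
|v_{n+1}(E)|\le\frac{|E|+\lambda}{(n+1)^2}\exp\left(11\lambda^2-\frac{E^2}{10(n+2)}\right).
\]
With Eqs. (\ref{weyl}) and (\ref{Dprime}) this yields
\[
\sum_{|E_k|\le4n/3}t_k^2\le\frac{c}{n^4}\sum_k(|E_k|+\lambda)^2e^{-E_k^2/[5(n+2)]}=O(n^{-5/2}).
\]

For the high energies, let $\hat H_{2n}$ be the restriction of $\hat H$ to the first $2n$ sites. Solving Eq. (\ref{chain}) forward gives
\[
\langle g,n|\Phi_k\rangle=\sqrt{p_k}\,\frac{\det(E_k-\hat H_{2n})}{\lambda^nn!} .
\]
The eigenvalues of $\hat H_{2n}$ come in opposite pairs and have modulus at most $n+\lambda$. For large $n$ and $|E_k|>4n/3$, we have $(n+\lambda)^2\le0.6E_k^2$. The determinant is then at least $(0.4E_k^2)^n$. Components of $\Phi_k$ are at most one in modulus, and $n!\le(n/2)^n$ for $n\ge6$. Therefore
\[
t_k\le\frac{n!}{\lambda^n}\sqrt{p_k}\le\frac{n!^2}{(0.4E_k^2)^n}\le\left(\frac{n}{|E_k|}\right)^{2n}.
\]
These terms contribute at most $(3/4)^{4n-2}n^2\sum_{k\ne0}E_k^{-2}$ to $\sum_kt_k^2$, which is exponentially small. This proves Eq. (\ref{pop}).

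\subsection{Absence of sudden death}

For $j\ge1$ the unit vector $(\Phi_j-\Phi_{-j})/\sqrt2$ has the form $\ket{e,\phi_j}$, where $\phi_j$ is a state of the two modes. If $\hat\rho^{T_A}$ were positive, its $2\times2$ block on $\ket{e,n}$ and $\ket{g,\phi_j}$ would satisfy
\begin{equation}
\left|\bra{g,n}\hat\rho\ket{e,\phi_j}\right|^2\le\bra{e,n}\hat\rho\ket{e,n}\bra{g,\phi_j}\hat\rho\ket{g,\phi_j}\le\bra{e,n}\hat\rho\ket{e,n}. \label{ppt}
\end{equation}
We show that this fails for a suitable $j$ and all large $n$.

By Eq. (\ref{rho0}),
\[
\bra{g,n}\hat\rho\ket{e,\phi_j}=\sqrt{\frac{p_j}{2}}\,\frac{(-\lambda)^n}{n!}\sum_k(f_{kj}-f_{k,-j})\frac{u_n(E_k)}{\Delta'(E_k)} .
\]
Replace $k$ by $-k$ in the second term, and use that $u_n$ and $\Delta'$ are even. With
\[
h(y)=e^{-\gamma y^2}\sin(\tau y),\qquad z_k=\frac{e^{-i\xi E_k^2}}{\Delta'(E_k)},
\]
we obtain
\begin{equation}
\left|\bra{g,n}\hat\rho\ket{e,\phi_j}\right|=\sqrt{2p_j}\,\frac{\lambda^n}{n!}\left|\sum_kh(E_k-E_j)z_ku_n(E_k)\right|. \label{coh}
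\end{equation}

From Eq. (\ref{K}), $K_{nm}=m^{-2}+O(m^{-4})$ uniformly in $n$, so $\sum_{m>n}K_{nm}=1/n+O(n^{-2})$. The terms with $r\ge2$ in Eq. (\ref{u}) sum to at most $(M|E|^2/n)^2e^{\pi\sqrt M|E|}$ in modulus. Thus
\[
\left|u_n(E)-1+\frac{E^2}{n}\right|\le\frac{c\,e^{c|E|}}{n^2},
\]
with $c$ independent of $n$ and $E$. The Gaussian in $h$ dominates this exponential. For fixed $j$, the sum in Eq. (\ref{coh}) therefore equals $X_j-W_j/n+O(n^{-2})$, where
\begin{equation}
X_j=\sum_kh(E_k-E_j)z_k,\qquad W_j=\sum_kh(E_k-E_j)E_k^2z_k .
\end{equation}
If $X_j$ or $W_j$ is nonzero, the left side of Eq. (\ref{ppt}) is at least a positive constant times $n^{-2}(\lambda^n/n!)^2$ for large $n$. By Eq. (\ref{pop}), the inequality is then violated.

It remains to exclude the possibility that $X_j=W_j=0$ for all $j\ge1$. Assume this, and write $d_m=E_{j+m}-E_j$. The equations $X_j=0$ and $(W_j-E_j^2X_j)/2E_j=0$ read
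\begin{equation}
\sum_{m\in\mathbb Z}h(d_m)z_{j+m}=0,\qquad \sum_{m\in\mathbb Z}h(d_m)\,d_m\left(1+\frac{d_m}{2E_j}\right)z_{j+m}=0 . \label{two}
\end{equation}
By Eq. (\ref{Dprime}), $|z_k|$ is bounded above and away from zero. A diagonal argument gives a sequence $j_\nu\to\infty$ such that $z_{j_\nu+m}\to\zeta_m$ for every $m$. The sequence $\zeta$ is bounded, and none of its terms is zero. We put $j=j_\nu+l$ in Eq. (\ref{two}) and let $\nu\to\infty$. Then $d_m\to m$, and $|d_m-m|\le2\Lambda$ throughout. There are two cases.

(i) If $\sin\tau\ne0$, then $h(d_m)$ tends to $h_m\equiv e^{-\gamma m^2}\sin(\tau m)$.

(ii) If $\tau=\pi r$ with $r$ a positive integer, we first multiply Eq. (\ref{two}) by $j^2$. For $|m|\le j/2$, Eq. (\ref{asym}) gives
\[
d_m-m=-\frac{\lambda^2m}{4j(j+m)}+O(j^{-3}).
\]
Hence $j^2h(d_m)\to-\frac14\tau\lambda^2h_m$, where now $h_m\equiv(-1)^{rm}me^{-\gamma m^2}$. The same estimate, together with $j^2\le4m^2$ for $|m|>j/2$, shows that $j^2|\sin(\tau d_m)|\le c(1+m^2)$ for all $m$.

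In both cases dominated convergence applies, and gives
\begin{equation}
\sum_mh_m\zeta_{l+m}=0,\qquad\sum_mm\,h_m\zeta_{l+m}=0\qquad\text{for all }l\in\mathbb Z . \label{conv}
\end{equation}

We claim that $\tilde h(y)=\sum_mh_me^{imy}$ and its derivative have no common real zero. By Jacobi's triple product,
\[
\sum_me^{-\gamma m^2+imy}=\Theta(\cos y),\qquad
\Theta(w)=\prod_{m\ge1}\left(1-e^{-2m\gamma}\right)\left(1+2we^{-(2m-1)\gamma}+e^{-(4m-2)\gamma}\right).
\]
On $[-1,1]$ all the factors are positive and increasing in $w$, so $\Theta'>0$ there. In case (i),
\[
2i\tilde h(y)=\Theta(\cos(y+\tau))-\Theta(\cos(y-\tau)).
\]
This vanishes only if $\sin y=0$. At such points its derivative is $-2\Theta'(\cos(y+\tau))\cos y\sin\tau\ne0$. In case (ii), $\tilde h(y)=i\Theta'(\cos(y+\pi r))\sin(y+\pi r)$, which also has only simple zeros. This proves the claim.

Consequently there are smooth periodic functions $\psi_1,\psi_2$ with $\psi_1\tilde h+\psi_2\tilde h'=1$. One may take the complex conjugates of $\tilde h$ and $\tilde h'$ divided by $|\tilde h|^2+|\tilde h'|^2$. The Fourier coefficients of $\psi_1$ and $\psi_2$ are absolutely summable. Convolving the two equations (\ref{conv}) with them and adding, after multiplying the second by $i$, gives $\zeta=0$. This is a contradiction, so Eq. (\ref{ppt}) is violated.

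We have proved that \emph{for all $\lambda>0$, $\tau>0$, $\gamma>0$ and real $\xi$, the state (\ref{rho0}) has $N^A>0$ and is genuinely tripartite entangled.}

\section{Results and conclusions}

We have solved the ion-cavity model of ref. \cite{shar05} in its full Hilbert space. Eqs. (\ref{eig}) and (\ref{rho}) give the state operator for any drive strength and any initial Fock state of the two modes. For the initial state $\ket{g,0,0}$ the energies are the square roots of the periodic eigenvalues of the Whittaker-Hill operator (\ref{L}), taken with both signs. The population inversion and the GHZ state generation probability are given by Eqs. (\ref{inv}) and (\ref{PGHZ}).

The four state truncation errs in two opposite directions. It overestimates the quality of the GHZ state, since no constant ratio of couplings and no interaction time gives a probability of $13/14$ or more, even without a bath. It also predicts a complete loss of tripartite entanglement, which does not occur in the full model. At large $n$, the population of $\ket{e,n,n}$ is smaller by a factor $O(n^{-1/2})$ than a positive partial transpose would require. Dephasing of any finite strength cannot compensate for this factor. Enlarging the basis does not reveal the effect at long times, because every finite cutoff exhibits sudden death.

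The two results differ in their practical scope. The bounds (\ref{cap}) and (\ref{cap2}) use only couplings among states with $n\le3$, and so they bear directly on experiments in the Lamb-Dicke regime. We do not claim that their constants are optimal. The absence of sudden death is a qualitative statement about the effective Hamiltonian (\ref{H}) and the initial state $\ket{g,0,0}$. The negativity $N^A$ does tend to zero as $\gamma\to\infty$. Moreover, the proof uses weakly populated states of large $n$, for which corrections to the Lamb-Dicke approximation eventually matter. The rate of decay of $N^A$, and the fate of entanglement for excited initial states, remain open.

\end{document}
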